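\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[A short proof of compact support for infinite-dimensional SDEs]{A short proof of the compact support property for infinite-dimensional SDEs}
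\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Ortgiese proved that non-negative solutions of certain systems of SDEs on $\Z^d$ have compact support at almost all times, provided the noise coefficient $\sigma$ is at least of order $x^\gamma$ near zero for some $\gamma<1/2$. We prove their theorem by applying It\^o's formula once at each site and summing over the sites. The argument shows that the number of occupied sites is locally integrable in time. It allows any initial state of finite mass, and it replaces the power lower bound by the condition $\int_0^1\sigma(x)^{-2}dx<\infty$, which we show is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a spatial population model, migration carries mass into empty regions and noise can remove it again. If the noise is strong enough at low densities, the population may occupy a bounded region even though its mean density is positive everywhere. This paper gives an elementary explanation of that effect for systems of \emph{stochastic differential equations} (SDEs) on a lattice.

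The question was first studied in continuous space, for non-negative solutions of
\begin{equation}\label{eq_SHE}
 \partial_t u=\tfrac12\Delta u+u^\gamma\dot W
\end{equation}
on the real line, with $\dot W$ a space-time white noise. When $\gamma\in(0,1)$, a solution which starts with compact support keeps it. This \emph{compact support property} is due to Iscoe \cite{I1988} for $\gamma=1/2$, and to Shiga \cite{S1994} and Mueller and Perkins \cite{MP1992} for the other exponents. Krylov \cite{K1997} later found a proof which avoids superprocesses. When $\gamma\geq1$, solutions are strictly positive \cite{M1991}. Recently Han, Kim and Yi \cite{HKY2026} showed, assuming uniqueness in law, that for $\gamma<1$ the support becomes compact immediately if the initial state has a light enough tail.

Jumps in the spatial motion change the picture. Take a random walk generator $\cL$ on $\Z^d$ and consider
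\begin{equation}\label{eq_model}
 dX_t(i)=\cL X_t(i)\,dt+X_t(i)^\gamma\,dB_t(i),\qquad i\in\Z^d.
\end{equation}
For $\gamma=1/2$ this is a superprocess, and by a theorem of Evans and Perkins \cite{EP1991} its support spreads at once to every site the walk can reach. Hughes and Ortgiese \cite{HO2026} discovered that for $\gamma<1/2$ the support is compact at Lebesgue-almost every time. They also showed, for the nearest-neighbour walk, that it is unbounded on a dense set of times before extinction, so the exceptional times cannot be removed.

The only earlier proof of their compact support theorem that we know of is the original one. It couples the mass in a half-space with a semimartingale of small constant drift. It then estimates the local time of that semimartingale at zero by counting downcrossings, which requires a substitute for the strong Markov property and bounds on exit probabilities and excursion lengths at all small dyadic scales. The proof below uses only It\^o's formula and monotone convergence.

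\section{Main results}

We use the setting of \cite{HO2026}. Write $\ell^1_+$ for the set of non-negative summable functions on $\Z^d$, with norm $\|\cdot\|_1$. For $x\in\ell^1_+$, let $\supp(x)=\{i:x(i)>0\}$. This set is compact exactly when its cardinality $\#\supp(x)$ is finite. Given jump rates $q\in\ell^1_+$ with $q(0)=0$, the system is
\begin{equation}\label{eq_system}
 X_t(i)=X_0(i)+\int_0^t b_s(i)\,ds+\int_0^t\sigma(X_s(i))\,dB_s(i),\qquad t\geq0,\ i\in\Z^d,
\end{equation}
with drift
\begin{equation}\label{eq_drift}
 b_t(i):=\sum_{j\in\Z^d}q(i-j)\big(X_t(j)-X_t(i)\big)+f(X_t(i)).
\end{equation}
Here the $B(i)$ are independent Brownian motions with respect to a filtration $(\sF_t)$. A \emph{continuous $\ell^1_+$-valued solution} is an $(\sF_t)$-adapted process with continuous paths in $\ell^1_+$ which satisfies \eqref{eq_system} almost surely. Its initial state may be random. We make two assumptions on the coefficients.

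\begin{assumption}\label{ass_basic}
(a) The function $f:\R_+\to\R$ is Lipschitz, with constant $L$, and $f(0)=0$.\\
(b) The function $\sigma:\R_+\to\R_+$ is continuous, and $\sigma(x)=0$ if and only if $x=0$.
\end{assumption}

\begin{assumption}\label{ass_integral}
$\displaystyle\int_0^1\sigma(x)^{-2}\,dx<\infty$.
\end{assumption}

Together they imply that
\begin{equation}\label{def_A}
 A(r):=\int_0^r\sigma(x)^{-2}\,dx<\infty\quad\text{for every }r>0.
\end{equation}

\begin{theorem}\label{thm_main}
Under Assumptions~\ref{ass_basic} and~\ref{ass_integral}, every continuous $\ell^1_+$-valued solution $X$ of \eqref{eq_system} satisfies, for each $T>0$,
\begin{equation}\label{eq_main}
 \int_0^T\#\supp(X_t)\,dt<\infty\quad\text{a.s.}
\end{equation}
In particular, $\Leb(\{t\in[0,T]:\supp(X_t)\text{ is compact}\})=T$ almost surely.
\end{theorem}

This contains the main theorem of Hughes and Ortgiese \cite[Theorem~2.2]{HO2026}. They obtain the last assertion under Assumption~\ref{ass_basic}, a growth bound on $\sigma$, compactness of $\supp(X_0)$, and the condition
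\[
 \liminf_{x\downarrow0}x^{-\gamma}\sigma(x)>0\quad\text{for some }\gamma\in(0,1/2).
\]
That condition gives $\sigma(x)^{-2}\leq Cx^{-2\gamma}$ near zero, and so implies Assumption~\ref{ass_integral}.

The next result shows that Assumption~\ref{ass_integral} cannot be weakened. It plays no part in the proof of Theorem~\ref{thm_main}.

\begin{proposition}\label{prop_converse}
Suppose that Assumption~\ref{ass_basic} holds, Assumption~\ref{ass_integral} fails, and $q\not\equiv0$. If $X$ is a continuous $\ell^1_+$-valued solution of \eqref{eq_system}, then almost surely, for almost every $t$, the set $\supp(X_t)$ is either empty or infinite.
\end{proposition}

If $X_0\neq0$, then $X_t\neq0$ for small $t$ by continuity, so in this case the support is infinite on a set of times of positive measure.

The idea behind Theorem~\ref{thm_main} is to choose a function $\phi$ with $\phi''=\sigma^{-2}$ on $(0,\infty)$. Formally, the second-order term in It\^o's formula for $\phi(X_t(i))$ is then half the time for which site $i$ is occupied. Assumption~\ref{ass_integral} says that $\phi$ is Lipschitz near zero. The mean occupation time of a site is therefore at most \emph{linear} in the mass and the drift at that site, and both are summable over $\Z^d$.

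The one-dimensional ingredients are classical. Solving $\sigma^2\phi''=\text{const}$ is the usual way to compute mean exit times of a diffusion \cite[Section~5.5]{KS1991}. Its use for a process with a general adapted drift is an elementary case of the occupation estimates of Krylov \cite[Chapter~2]{K1980}. Local integrability of $\sigma^{-2}$ is the condition of Engelbert and Schmidt \cite{ES1985}. From \cite{HO2026} we keep the principle that a non-negative semimartingale with small drift and strong noise spends most of its time at zero. Earlier, Burdzy, Mueller and Perkins \cite{BMP2010} showed that for $\gamma<1/2$, solutions of \eqref{eq_SHE} with immigration spend positive time at the zero function. Our contribution is to observe that the classical computation gives this principle in a form which can be summed over single sites.

Two sections follow.
\begin{itemize}
 \item Section~\ref{s_occupation} proves the one-dimensional estimate.
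 \item Section~\ref{s_proofs} sums it to obtain Theorem~\ref{thm_main}. It then proves Proposition~\ref{prop_converse} and recovers the one-dimensional results of \cite{HO2026} on zero sets.
\end{itemize}

\section{The time spent away from zero}\label{s_occupation}

\begin{lemma}\label{lemma_occupation}
Let $\sigma$ satisfy Assumptions~\ref{ass_basic}(b) and~\ref{ass_integral}. Let $Z$ be a non-negative continuous adapted process with
\[
 dZ_t=b_t\,dt+\sigma(Z_t)\,dB_t,
\]
where $b$ is continuous and adapted and $B$ is an $(\sF_t)$-Brownian motion. Let $r>0$, and let $\tau$ be a bounded stopping time such that $Z_t\leq r$ for all $t<\tau$. Then
\begin{equation}\label{eq_occupation}
 \E\left[\int_0^\tau\indc(Z_t>0)\,dt\right]\leq 2A(r)\,\E\left[|Z_\tau-Z_0|+\int_0^\tau|b_t|\,dt\right].
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$, define $\phi\in C^2(\R)$ by
\[
 \phi(0)=\phi'(0)=0,\qquad \phi''(x)=\frac1{\sigma(|x|)^2+\eps}.
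\]
By \eqref{def_A}, $0\leq\phi'\leq A(r)$ on $[0,r]$. Either $\tau=0$, or $Z_t\in[0,r]$ for all $t\in[0,\tau]$ by continuity. In both cases It\^o's formula gives
\begin{align*}
 \frac12\int_0^\tau\frac{\sigma(Z_t)^2}{\sigma(Z_t)^2+\eps}\,dt+\int_0^\tau\phi'(Z_t)\sigma(Z_t)\,dB_t
 &=\phi(Z_\tau)-\phi(Z_0)-\int_0^\tau\phi'(Z_t)\,b_t\,dt\\
 &\leq A(r)\left(|Z_\tau-Z_0|+\int_0^\tau|b_t|\,dt\right).
\end{align*}
The stochastic integral has mean zero, because $\tau$ is bounded and $\phi'\sigma$ is bounded on $[0,r]$. Take expectations and let $\eps\downarrow0$. The first integrand increases to $\indc(\sigma(Z_t)>0)=\indc(Z_t>0)$, so \eqref{eq_occupation} follows by monotone convergence.
\end{proof}

\section{Proof of main results}\label{s_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $K:=2\|q\|_1+L$. By \eqref{eq_drift} and the bound $|f(x)|\leq Lx$,
\[
 \|b_t\|_1\leq\sum_{i,j\in\Z^d}q(i-j)\big(X_t(j)+X_t(i)\big)+L\|X_t\|_1=K\|X_t\|_1.
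\]
For $r\in\N$, define the stopping time
\[
 \tau_r:=T\wedge\inf\{t\geq0:\|X_t\|_1\geq r\}.
\]
For $t<\tau_r$ we have $X_t(i)\leq\|X_t\|_1\leq r$ for every $i$. Also $\|X_{\tau_r}-X_0\|_1\leq2r$: this is trivial if $\tau_r=0$, and follows from continuity otherwise. Apply Lemma~\ref{lemma_occupation} to each coordinate $X(i)$, with the same stopping time $\tau_r$, and sum over $i$. All terms are non-negative, so the sum passes through the integrals and expectations:
\[
 \E\left[\int_0^{\tau_r}\#\supp(X_t)\,dt\right]
 \leq2A(r)\,\E\left[\|X_{\tau_r}-X_0\|_1+\int_0^{\tau_r}\|b_t\|_1\,dt\right]
 \leq2rA(r)(2+KT).
\]
Hence, almost surely, $\int_0^{\tau_r}\#\supp(X_t)\,dt<\infty$ for every $r\in\N$. The continuous function $t\mapsto\|X_t\|_1$ is bounded on $[0,T]$, so $\tau_r=T$ for all large $r$. This proves \eqref{eq_main}. The last assertion follows because an integrable function is finite almost everywhere.
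\end{proof}

For the converse we need two standard facts about local times \cite[Corollary~VI.1.6 and Theorem~VI.1.7]{RY1999}. A continuous semimartingale $Z$ with finite variation part $V$ has local times $\ell^a_T\geq0$ which are right-continuous with left limits in $a$. Almost surely, for all Borel $g\geq0$,
\begin{equation}\label{eq_localtime}
 \int_0^Tg(Z_t)\,d\langle Z\rangle_t=\int_\R g(a)\,\ell^a_T\,da
 \qquad\text{and}\qquad
 \ell^0_T-\ell^{0-}_T=2\int_0^T\indc(Z_t=0)\,dV_t.
\end{equation}
We use the first identity to show that a local time vanishes, an argument found in Le Gall \cite{LG1983}. The second is also the link between local time and the zero set in \cite[Section~6]{HO2026}.

\begin{proof}[Proof of Proposition~\ref{prop_converse}]
Fix $i\in\Z^d$ and $T\in\N$, and take $Z=X(i)$. The first identity in \eqref{eq_localtime}, with $g=\sigma^{-2}$ on $(0,\infty)$ and $g=0$ elsewhere, gives
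\[
 \int_0^\infty\sigma(a)^{-2}\,\ell^a_T\,da\leq T.
\]
Since $\sigma^{-2}$ is not integrable at zero, right-continuity forces $\ell^0_T=0$. The second identity and \eqref{eq_drift} now give
\[
 2\int_0^T\indc(X_t(i)=0)\sum_{j\in\Z^d}q(i-j)X_t(j)\,dt=-\ell^{0-}_T\leq0.
\]
The integrand is non-negative, and there are countably many pairs $(i,T)$. So almost surely, for almost every $t\geq0$, the integrand vanishes for all $i$. Choose $k\neq0$ with $q(k)>0$. At any such time, $X_t(j)>0$ implies $X_t(j+k)>0$, and so a non-empty support is infinite.
\end{proof}

\begin{remark}
The excursion analysis in \cite{HO2026} leads to a result on zero sets, \cite[Theorem~6.1]{HO2026}, which does not involve the lattice. It too follows from the computation in Section~\ref{s_occupation}. Let $\gamma\in(0,1/2)$ and $\delta>0$. Suppose that $Z_t=\delta t+M_t$ is non-negative, where $M$ is a continuous local martingale with $M_0=0$ and $d\langle M\rangle_t\geq\frac12Z_t^{2\gamma}dt$. Put $\sigma(x)^2=\frac12x^{2\gamma}$ and $\tau=T\wedge\inf\{t:Z_t\geq r\}$.

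The process $M$ stopped at $\tau$ is a bounded martingale. Hence $\E[Z_\tau]\leq\delta T$, which gives $\bP(\tau<T)\leq\delta T/r$. In the proof of Lemma~\ref{lemma_occupation}, the stochastic integral $\int_0^\tau\phi'(Z_t)\,dM_t$ still has mean zero, and the second-order term can only increase, since $\phi''\geq0$. Thus \eqref{eq_occupation} holds, and its right-hand side is at most $4A(r)\delta T$. By Markov's inequality, for all $r,T,\eta>0$,
\[
 \bP\big(\Leb(\{t\in[0,T]:Z_t>0\})>\eta T\big)\leq\frac{\delta T}{r}+\frac{4\delta A(r)}{\eta},
 \qquad A(r)=\frac{2r^{1-2\gamma}}{1-2\gamma}.
\]
With $r=1$, the bound tends to zero as $\delta\downarrow0$, uniformly over such processes $Z$. This is part (a) of that theorem. With $\delta$ fixed, $\eta=1/2$ and $r=\sqrt T$, it tends to zero as $T\downarrow0$. So the zero set of $Z$ almost surely has positive measure in every interval $[0,t]$ with $t>0$. This is part (b), which contains \cite[Theorem~2.4]{HO2026}.
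\end{remark}

\end{document}
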